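\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\cp}{\trianglelefteq}
\newcommand{\fleq}{\preccurlyeq}
\newcommand{\fmeet}{\curlywedge}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\op}{\mathord{\star}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\fe}{\operatorname{fe}}
\newcommand{\qiff}{\quad\text{iff}\quad}

\title{A Short Proof of $\Pi_1$-Persistence\\ for Weak Positive Modal Logic}
\author{Claude}
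\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Bezhanishvili, Dmitrieva, de Groot and
Moraschini that every weak positive modal logic is $\Pi_1$-persistent, and
hence complete with respect to semilattice frames. The proof is a truth lemma
for the frame of filters of a modal lattice that covers all valuations, not
only the clopen ones. It takes one induction and does not pass through
completions. We also shorten the proof of their Sahlqvist correspondence
theorem, and deduce that every weak positive modal logic is complete with
respect to an elementary class of frames.
\end{abstract}

%======================================================================
\section{Introduction}

Many completeness theorems in modal logic are proved in two stages. First, a
truth lemma determines which formulae hold in the dual space of an algebra
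under a clopen valuation. Second, a persistence argument shows that the axioms
stay valid when all valuations are allowed. In classical modal logic the second
stage is the harder one, and it succeeds only for special axioms, such as those
of Sahlqvist~\cite{JT51,Sah75,SV89,BRV01}.

Without distributivity there may be too few prime filters, but one can work
with all filters instead, as in the dualities of Hofmann, Mislove and
Stralka~\cite{HMS74} and of Moshier and Jipsen~\cite{MJ14}. On this basis
Bezhanishvili, Dmitrieva, de Groot and Moraschini~\cite{BDGM} developed a
relational semantics for \emph{weak positive modal logic}, the logic of bounded
lattices with a box and a diamond linked by one of Dunn's axioms~\cite{Dun95}.
Its frames are meet-semilattices with a binary relation, and formulae denote
filters. It has recently been applied to interpolation~\cite{ABL26}. The main
theorem of~\cite{BDGM} says that \emph{every} consequence pair is
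$\Pi_1$-persistent: if it holds in a modal L-space under all clopen valuations,
then it holds under all valuations. This is accompanied by a Sahlqvist
correspondence theorem.

The proof in~\cite{BDGM} has the usual two stages, and the second is long. The
algebra of all filters of the dual space is identified with the ideal
completion of the filter completion, the $\Pi_1$-completion of~\cite{GP08}.
This rests on a topological analysis of the modal relation and on approximation
by closed and clopen filters \cite[4.16, 4.18, 4.28]{BDGM}. Two inductions then
show that filter completions preserve validity, and these are dualised for
ideal completions \cite[4.30--4.32]{BDGM}. One may quote general results for
this last step (see \cite[Section~2]{GV11}), but that only moves the inductions
elsewhere. A second route, due to Dmitrieva~\cite{Dmi21}, treats filter
completions in the manner of Sambin and Vaccaro~\cite{SV89}, by a minimal
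valuation followed by an intersection lemma.

Our purpose is to show that the second stage can be dropped. Let $x$ be a
filter of a modal lattice $A$, viewed as a state. The ordinary truth lemma says
that $x$ satisfies $\phi$ under the clopen valuation given by $a_1,\dots,a_n\in
A$ iff $\phi(a_1,\dots,a_n)\in x$. In its place we prove that, under an
\emph{arbitrary} valuation $V$,
\begin{center}
$x$ satisfies $\phi$ iff there are states $y_i\in V(p_i)$ such that\\
$\phi(a_1,\dots,a_n)\in x$ for all $a_1\in y_1,\dots,a_n\in y_n$.
\end{center}
The right-hand side depends only on the function that $\phi$ defines on $A$, and
it does so monotonically. Persistence follows at once, and even holds state by
state. The lemma itself is hardly longer than the ordinary one, because on the
frame of filters all four connectives, $\Box$ included, obey the same
existential clause. A single inductive step therefore serves for all of them.
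The proof of persistence needs no completions, closed filters or intersection
lemma. Topology enters it once, to identify the points of a space with filters.

The whole proof is in Section~\ref{sec:pers}. In Section~\ref{sec:cons} we
obtain the completeness, algebraic preservation and duality theorems
of~\cite{BDGM} as consequences. In Section~\ref{sec:corr} we prove the
correspondence theorem without second-order translations, and add an elementary
completeness result that is not stated in~\cite{BDGM}. Deleting $\Box$,
$\Diamond$ and the modal relation throughout gives the propositional versions.
No result of~\cite{BDGM} is assumed.

The ingredients have a long history. Merging finitely many assignments into one
is the device behind the classical fact that ideal lattices preserve identities
\cite{Sac61,BH74}, and it is used in \cite[4.31]{BDGM}. The
$\exists\forall$ form of the truth lemma is that of the J\'onsson--Tarski
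extension of a monotone map~\cite{JT51}, and evaluating terms at filters is
central to the method of Ghilardi and Meloni~\cite{GM97}.
Lemma~\ref{lem:succ} is the computation in \cite[4.22, 4.23]{BDGM}, and
Proposition~\ref{prop:rep} is essentially from~\cite{HMS74}. Our contribution is
to carry out the argument directly on the frame, where representation and
preservation become one lemma.

%======================================================================
\section{Preliminaries}

This section fixes notation and recalls the definitions of~\cite{BDGM}.

\subsection{Logic and Modal Lattices}

Formulae are built from proposition letters with
$\top,\bot,\wedge,\vee,\Box,\Diamond$. A \emph{consequence pair}, or
\emph{pair}, is an expression $\phi\cp\psi$. We always let $p_1,\dots,p_n$
include the letters of the formulae at hand. A bar denotes a tuple, and
operations and relations on tuples are read coordinatewise. For example,
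$\bar a\in\bar y$ means that $a_i\in y_i$ for all $i$.

\begin{definition}
A \emph{modal lattice} is a bounded lattice $A$ with monotone maps
$\Box,\Diamond\colon A\to A$ such that
\[
\Box\top=\Diamond\top=\top,\qquad
\Box(a\wedge b)=\Box a\wedge\Box b,\qquad
\Diamond a\wedge\Box b\le\Diamond(a\wedge b).
\]
Each formula defines a monotone map $\bar a\mapsto\phi(\bar a)$ from $A^n$ to
$A$. We say that $A$ \emph{validates} $\phi\cp\psi$ if
$\phi(\bar a)\le\psi(\bar a)$ for all $\bar a$.
\end{definition}

The \emph{weak positive modal logic} $\Log(\Gamma)$ is generated from a set
$\Gamma$ of pairs by substitution and by the rules expressing these laws. The
rules make $\cp$ a preorder with bounds $\bot,\top$, infima $\wedge$ and suprema
$\vee$, make $\Box$ and $\Diamond$ monotone, and impose the displayed
inequalities. Formulae modulo interderivability thus form a modal lattice that
validates $\Gamma$ and refutes every underivable pair. So $\Log(\Gamma)$
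consists of the pairs valid in all modal lattices that validate $\Gamma$.

\subsection{Frames and Spaces}

Let $(X,1,\fmeet)$ be a meet-semilattice with top $1$ and order $\fleq$. A
\emph{filter} is a nonempty upset closed under $\fmeet$, possibly all of $X$.
Given a binary relation $R$ on $X$, the connectives act on subsets of $X$ by
\begin{align*}
\top&=X, & U\wedge W&=U\cap W, & \Box U&=\{x\mid R[x]\subseteq U\},\\
\bot&=\{1\}, & U\vee W&=\up\{u\fmeet w\mid u\in U,\ w\in W\}, &
\Diamond U&=\{x\mid R[x]\cap U\ne\emptyset\},
\end{align*}
where $R[x]$ is the set of successors of $x$. A \emph{valuation} is a tuple
$\bar U$ of filters. These operations yield the \emph{truth set}
$\phi(\bar U)$, which is monotone in $\bar U$. A pair $\phi\cp\psi$ is
\emph{valid at} $x$ if $x\in\phi(\bar U)$ implies $x\in\psi(\bar U)$ for all
valuations $\bar U$, and \emph{valid} if it is valid at all states.

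\begin{definition}
A \emph{modal L-frame} is a structure $(X,1,\fmeet,R)$ such that:
\begin{enumerate}
\item[(F1)] if $x\fleq y$ and $yRz$, then $xRw$ for some $w\fleq z$;
\item[(F2)] if $x\fleq y$ and $xRw$, then $yRz$ for some $z\succcurlyeq w$;
\item[(F3)] if $(x\fmeet y)Rz$, then $v\fmeet w\fleq z$ for some $v\in R[x]$ and
$w\in R[y]$;
\item[(F4)] if $xRv$ and $yRw$, then $(x\fmeet y)R(v\fmeet w)$;
\item[(F5)] $R[1]=\{1\}$.
\end{enumerate}
By (F1) and (F5), $R$ is \emph{serial}: every state has a successor. A
\emph{principal} modal L-frame is one that is a complete lattice and satisfies
(F3) and (F4) for arbitrary meets. Its valuations are restricted to principal
filters.
\end{definition}

\begin{definition}\label{def:space}
A \emph{modal L-space} $\X$ is a structure $(X,1,\fmeet,R)$ with a compact
topology such that:
\begin{enumerate}
\item[(S1)] if $x\not\fleq y$, then some clopen filter contains $x$ but not $y$;
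\item[(S2)] the clopen filters are closed under the six operations above;
\item[(S3)] $xRy$ iff, for every clopen filter $a$, $x\in\Box a$ implies
$y\in a$, and $y\in a$ implies $x\in\Diamond a$;
\item[(S4)] $R$ is serial and $R[1]=\{1\}$.
\end{enumerate}
Its valuations are restricted to clopen filters. We write $\kappa\X$ for the
same structure without the topology and with all valuations. A pair is
\emph{$\Pi_1$-persistent} if, for every modal L-space $\X$, validity on $\X$
implies validity on $\kappa\X$.
\end{definition}

Seriality and the clopenness of $\{1\}$ are not listed in
\cite[2.13, 4.14]{BDGM}, although the clopen filters need not form a modal
lattice without them. (The latter condition is added in~\cite{ABL26}.)
Remark~\ref{rem:literal} shows that persistence depends on neither.

\begin{lemma}\label{lem:alg}
In each of these three kinds of structure, the filters allowed in valuations
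form a modal lattice, which validates the same pairs as the structure.
\end{lemma}
\begin{proof}
The operations $\top,\bot,\wedge,\vee$ are those of the lattice of all filters,
and the modal laws follow from the definitions and seriality. It remains to
check closure under the operations. For spaces this is (S2). On a frame,
$\Box U$ is a filter by (F1), (F3) and (F5), and $\Diamond U$ is a filter by
(F2), (F4) and (F5). On a principal frame, the principal filters form a bounded
sublattice. They are the filters closed under all meets, so $\Box$ and
$\Diamond$ preserve them by the infinitary forms of (F3) and (F4).
\end{proof}

%======================================================================
\section{\texorpdfstring{$\Pi_1$}{Pi1}-Persistence}\label{sec:pers}

We first show that every modal L-space is the frame of filters of a modal
lattice. We then prove the truth lemma for such frames and read off the theorem.

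\subsection{Filter Frames}

\begin{definition}
The \emph{filter frame} $X_A$ of a modal lattice $A$ is the set of filters of
$A$, with top $A$, meet $\cap$, and
\[
xRy\qiff\Box^{-1}x\subseteq y\subseteq\Diamond^{-1}x.
\]
For $a\in A$ let $\theta a=\{x\in X_A\mid a\in x\}$, a principal filter of
$X_A$. Square brackets denote images:
\[
\phi[\bar y]=\{\phi(\bar a)\mid\bar a\in\bar y\}\subseteq A,
\]
and likewise for single connectives. Thus $y\subseteq\Diamond^{-1}x$ says that
$\Diamond[y]\subseteq x$.
\end{definition}

\begin{lemma}\label{lem:succ}
Let $x,y\in X_A$.
\begin{enumerate}
\item If $\Diamond[y]\subseteq x$, then $x$ has a successor containing $y$.
\item $\Box^{-1}x$ is the least successor of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Box^{-1}x$ is a filter. Let $z$ be the filter generated by $y$ and
$\Box^{-1}x$. Each $c\in z$ lies above some $a\wedge b$ with $a\in y$ and
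$\Box b\in x$, so $\Diamond c\ge\Diamond a\wedge\Box b\in x$. Hence $xRz$. Since
$\Diamond\top=\top\in x$, we may take $y=\{\top\}$. Then $z=\Box^{-1}x$, which
is contained in every successor of $x$ by definition.
\end{proof}

\begin{proposition}\label{prop:rep}
Let $\X$ be a modal L-space and $A$ its modal lattice of clopen filters. Then
$\eta(x)=\{a\in A\mid x\in a\}$ defines an isomorphism $\kappa\X\to X_A$.
\end{proposition}
\begin{proof}
By (S1), $\eta$ is an order embedding, and (S3) says that $xRy$ iff
$\eta(x)R\eta(y)$. For surjectivity, let $F$ be a filter of $A$. Given $a\in F$
and $b_1,\dots,b_k\in A\setminus F$, choose $x_j\in a\setminus b_j$. Then
$x_1\fmeet\dots\fmeet x_k$, which is $1$ if $k=0$, lies in $a$ and in no $b_j$.
By compactness some $x$ lies in every member of $F$ and in no member of
$A\setminus F$. That is, $\eta(x)=F$.
\end{proof}

\subsection{The Truth Lemma}

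Fix a modal lattice $A$ and a state $x\in X_A$.

\begin{lemma}\label{lem:step}
Let $\op\in\{\wedge,\vee,\Box,\Diamond\}$ have arity $m$, and let
$W_1,\dots,W_m$ be nonempty upsets of $X_A$. Then
\[
x\in\op(W_1,\dots,W_m)\qiff
\op[z_1,\dots,z_m]\subseteq x\ \text{ for some } z_1\in W_1,\dots,z_m\in W_m.
\]
\end{lemma}
\begin{proof}
For $\wedge$: as filters contain $\top$, we have
$\{a\wedge b\mid a\in z_1,\ b\in z_2\}\subseteq x$ iff $z_1\subseteq x$ and
$z_2\subseteq x$.

For $\vee$: we have $\{a\vee b\mid a\in z_1,\ b\in z_2\}=z_1\cap z_2$, so this
is the definition of $W_1\vee W_2$.

For $\Box$: by Lemma~\ref{lem:succ}(2), $x\in\Box W_1$ iff $\Box^{-1}x\in W_1$.
This holds iff $z\subseteq\Box^{-1}x$, that is $\Box[z]\subseteq x$, for some
$z\in W_1$.

For $\Diamond$: if $xRz$ then $\Diamond[z]\subseteq x$. Conversely, if
$z\in W_1$ and $\Diamond[z]\subseteq x$, then Lemma~\ref{lem:succ}(1) gives a
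successor of $x$ above $z$, hence in $W_1$.
\end{proof}

The same clause now extends from connectives to all formulae.

\begin{lemma}[Truth lemma]\label{lem:truth}
For every formula $\phi$, every valuation $\bar U$ on $X_A$ and every
$x\in X_A$,
\[
x\in\phi(\bar U)\qiff\phi[\bar y]\subseteq x\ \text{ for some }\bar y\in\bar U.
\]
\end{lemma}
\begin{proof}
We use induction on $\phi$. For $\top$ both sides hold, and for $\bot$ both say
that $x=A$. For $p_i$ we have $p_i[\bar y]=y_i$, and $U_i$ is an upset. Now let
$\phi=\op(\phi_1,\dots,\phi_m)$. By the induction hypothesis each
$\phi_j(\bar U)$ is a nonempty upset, so Lemma~\ref{lem:step} applies.

Suppose $x\in\phi(\bar U)$. Then there are $z_j\in\phi_j(\bar U)$ with
$\op[z_1,\dots,z_m]\subseteq x$, and by induction there are
$\bar y^j\in\bar U$ with $\phi_j[\bar y^j]\subseteq z_j$. Since $\bar U$
consists of filters, $\bar y=\bigcap_j\bar y^j$ belongs to $\bar U$. For
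$\bar a\in\bar y$ we have $\phi_j(\bar a)\in z_j$ for all $j$, so
$\phi(\bar a)\in x$.

Conversely, suppose $\bar y\in\bar U$ and $\phi[\bar y]\subseteq x$. Put
$z_j=\up\phi_j[\bar y]$. This is a filter of $A$, because $\phi_j$ is monotone
and $\bar y$ consists of filters. By induction $z_j\in\phi_j(\bar U)$. Given
$b_j\in z_j$, choose $\bar a^j\in\bar y$ with $b_j\ge\phi_j(\bar a^j)$. Then
$\bar a=\bigwedge_j\bar a^j$ belongs to $\bar y$, and
$\op(b_1,\dots,b_m)\ge\phi(\bar a)\in x$. So $\op[z_1,\dots,z_m]\subseteq x$,
and therefore $x\in\phi(\bar U)$.
\end{proof}

The ordinary truth lemma is the special case $\bar U=\theta\bar a$:
\begin{equation}\label{eq:ord}
x\in\phi(\theta\bar a)\qiff\phi(\bar a)\in x.
\end{equation}
Indeed, $\bar y\in\theta\bar a$ means $\bar a\in\bar y$, which gives one
direction. For the other, take $y_i=\up a_i$.

\begin{theorem}\label{thm:frame}
A pair $\phi\cp\psi$ is valid at $x\in X_A$ if and only if
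\begin{equation}\label{eq:local}
\phi(\bar a)\in x\ \text{ implies }\ \psi(\bar a)\in x,\quad
\text{for all }\bar a\in A^n.
\end{equation}
In particular, $X_A$ and $A$ validate the same pairs.
\end{theorem}
\begin{proof}
If \eqref{eq:local} holds, then $\phi[\bar y]\subseteq x$ implies
$\psi[\bar y]\subseteq x$, so the pair is valid at $x$ by
Lemma~\ref{lem:truth}. The converse follows from \eqref{eq:ord}. For the last
claim, note that $b\le c$ in $A$ iff every filter containing $b$ contains $c$.
\end{proof}

\begin{theorem}[{cf.~\cite[4.33]{BDGM}}]\label{thm:main}
Every consequence pair is $\Pi_1$-persistent. More precisely, a pair that is
valid at a state $x$ of a modal L-space $\X$ is valid at $x$ in $\kappa\X$.
\end{theorem}
\begin{proof}
Let $A$ and $\eta$ be as in Proposition~\ref{prop:rep}. The valuations on $\X$
are the tuples $\bar a\in A^n$, and $x\in\phi(\bar a)$ iff
$\phi(\bar a)\in\eta(x)$. So validity at $x$ in $\X$ is condition
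\eqref{eq:local} for $\eta(x)$. By Theorem~\ref{thm:frame} the pair is valid at
$\eta(x)$ in $X_A$, hence at $x$ in $\kappa\X$.
\end{proof}

\begin{remark}\label{rem:literal}
The theorem survives if we drop from Definition~\ref{def:space} the requirements
that $R$ be serial and $\{1\}$ clopen. Then $A$ may violate $\Diamond\top=\top$
and may lack a bottom. Proposition~\ref{prop:rep} and Lemma~\ref{lem:succ}(1)
are unaffected, so we may identify $\kappa\X$ with $X_A$.
Lemma~\ref{lem:succ}(2) still holds if $x$ has a successor, for then
$\Diamond\top\in x$. If $x$ has none, then $\Box[A]\subseteq x$ and both sides
of Lemma~\ref{lem:step} hold for $\Box$. Thus Lemma~\ref{lem:truth} and
\eqref{eq:ord} hold for formulae without $\bot$.

Now obtain $\phi',\psi'$ from $\phi,\psi$ by replacing $\bot$ with a new letter.
Suppose $\phi\cp\psi$ is valid at $x$ in $\X$ and
$x\in\phi(\bar U)=\phi'(\bar U,\{1\})$. The truth lemma gives
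$\bar y\in\bar U$ with $\phi'[\bar y,1]\subseteq x$. For $\bar a\in\bar y$ and
$b\in A$, it then gives $x\in\phi'(\theta\bar a,\{1\})=\phi(\theta\bar a)$.
Hence $x\in\psi(\theta\bar a)\subseteq\psi'(\theta\bar a,\theta b)$, that is,
$\psi'(\bar a,b)\in x$. So $\psi'[\bar y,1]\subseteq x$, and
$x\in\psi(\bar U)$.
\end{remark}

%======================================================================
\section{Completeness, Completions and Duality}\label{sec:cons}

We turn to the results that surround persistence in~\cite{BDGM}. For these we
need to know that $X_A$ is a structure of each of our three kinds.

\subsection{Completeness}

\begin{proposition}\label{prop:dual}
For every modal lattice $A$, the filter frame $X_A$ is a principal modal
L-frame. With the topology generated by the sets $\theta a$ and their
complements, it is a modal L-space whose clopen filters are exactly the sets
$\theta a$.
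\end{proposition}
\begin{proof}
Arbitrary meets in $X_A$ are intersections, and $\Box^{-1}$ and $\Diamond^{-1}$
commute with them. This gives the infinitary form of (F4). Least successors
witness (F1) and the infinitary form of (F3). Condition (F2) follows from
Lemma~\ref{lem:succ}(1), since $\Diamond[w]\subseteq x\subseteq y$, and (F5)
follows from $\Box^{-1}A=\Diamond^{-1}A=A$.

The topology makes $X_A$ a closed subspace of $2^A$, so it is compact by
Tychonoff's theorem. Each $\theta a$ is a clopen filter. Conversely, let $U$ be
a clopen filter and $y=\bigcap U$. The members of $U$ form a decreasing net
converging to $y$, so $y\in U$. The filters $\up a$ with $a\in y$ form an
increasing net converging to $y$, so $\up a\in U$ for some $a\in y$. Hence
$U=\theta a$. By \eqref{eq:ord}, $\theta$ preserves all six operations, which
gives (S2) and turns (S3) into the definition of $R$. Conditions (S1) and (S4)
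are clear.
\end{proof}

\begin{theorem}[{cf.~\cite[4.34]{BDGM}}]\label{thm:compl}
Every logic $\Log(\Gamma)$ is sound and complete with respect to the modal
L-spaces validating $\Gamma$, with respect to the principal modal L-frames
validating $\Gamma$, and with respect to the modal L-frames validating $\Gamma$.
\end{theorem}
\begin{proof}
Soundness follows from Lemma~\ref{lem:alg}. If $\phi\cp\psi$ is not in
$\Log(\Gamma)$, take a modal lattice $A$ validating $\Gamma$ and a tuple
$\bar a$ with $\phi(\bar a)\not\le\psi(\bar a)$. By Theorem~\ref{thm:frame},
$X_A$ validates $\Gamma$ under all valuations. By \eqref{eq:ord}, the valuation
$\theta\bar a$, which is both clopen and principal, refutes $\phi\cp\psi$ at
$\up\phi(\bar a)$.
\end{proof}

\subsection{Completions}

Let $\op\in\{\Box,\Diamond\}$. The \emph{filter completion} $\fe(A)$ is the
lattice of filters of $A$ under reverse inclusion, where $\op^{\fe}y$ is the
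filter generated by $\op[y]$. The \emph{$\Pi_1$-completion} $\Pi_1(A)$ is the
lattice of ideals of $\fe(A)$, where $\op$ sends $U$ to the ideal generated by
$\{\op^{\fe}y\mid y\in U\}$.

\begin{theorem}[{cf.~\cite[4.32]{BDGM}}]
The algebras $A$, $\fe(A)$ and $\Pi_1(A)$ validate the same pairs.
\end{theorem}
\begin{proof}
The ideals of $\fe(A)$ are the filters of $X_A$. By Lemma~\ref{lem:step}, the
frame operation $\op$ sends such a filter $U$ to
$\up\{\op^{\fe}y\mid y\in U\}$, which is a filter by Lemma~\ref{lem:alg} and
Proposition~\ref{prop:dual}. So $\Pi_1(A)$ is the modal lattice of all filters
of $X_A$, and it validates the same pairs as $A$ by Theorem~\ref{thm:frame}.
The lattice embeddings $A\to\fe(A)\to\Pi_1(A)$, given by principal filters and
principal ideals, commute with $\op$ by monotonicity. Validity passes to
subalgebras, which settles the case of $\fe(A)$.
\end{proof}

\subsection{Duality}

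We have not needed morphisms, but little remains to be checked, and here we
follow~\cite{BDGM}. A \emph{morphism} of modal L-spaces is a continuous map $f$
that preserves $1$ and $\fmeet$ and satisfies:
\begin{enumerate}
\item[(M1)] if $f(x)=1$, then $x=1$;
\item[(M2)] if $y'\fmeet z'\fleq f(x)$, then $y\fmeet z\fleq x$ for some $y,z$
with $y'\fleq f(y)$ and $z'\fleq f(z)$;
\item[(M3)] if $xRy$, then $f(x)Rf(y)$;
\item[(M4)] if $f(x)Rz'$, then $f(z)\fleq z'\fleq f(w)$ for some $z,w\in R[x]$.
\end{enumerate}

\begin{theorem}[{cf.~\cite[4.26]{BDGM}}]
The category of modal lattices and their homomorphisms is dually equivalent to
the category of modal L-spaces.
\end{theorem}
\begin{proof}
Both functors act on maps by taking preimages. If $f$ is a morphism of spaces,
then $f^{-1}$ preserves clopen filters, $\top$ and $\wedge$. It preserves $\bot$
by (M1), $\vee$ by (M2), and the modalities by (M3) and (M4).

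Let $h\colon A\to B$ be a homomorphism and $f=h^{-1}\colon X_B\to X_A$. Then $f$
preserves the top and meets, is continuous because
$f^{-1}(\theta a)=\theta(ha)$, and satisfies (M1) because $h\bot=\bot$. Since
$h^{-1}$ commutes with $\Box^{-1}$ and $\Diamond^{-1}$, we get (M3), and we can
take $z=\Box^{-1}x$ in (M4). For $w$, apply Lemma~\ref{lem:succ}(1) to
$\up h[z']$. For (M2) take $y=\up h[y']$ and $z=\up h[z']$, so that
$y\cap z=\up h[y'\cap z']\subseteq x$.

Finally, $\theta$ and $\eta$ are natural by their definitions, and they are
isomorphisms by Propositions~\ref{prop:dual} and~\ref{prop:rep}. Note that
$\eta$ is a homeomorphism, being a continuous bijection from a compact space to
a Hausdorff space.
\end{proof}

%======================================================================
\section{Sahlqvist Correspondence}\label{sec:corr}

It is a standard idea to restrict attention to definable valuations
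\cite{Sah75,BRV01,CPS}. In a semilattice, finitely many witnesses can be
replaced by their meet. This lets us write down one definable family in advance,
instead of extracting minimal valuations from a second-order translation.

\begin{definition}
A pair $\phi\cp\psi$ is \emph{Sahlqvist} if $\phi$ is built from $\top$, $\bot$
and \emph{boxed atoms} $\Box^kp$, $k\ge0$, using $\wedge$, $\vee$ and
$\Diamond$.
\end{definition}

\begin{theorem}[{cf.~\cite[4.39]{BDGM}}]\label{thm:corr}
For every Sahlqvist pair $\phi\cp\psi$ one can compute a first-order formula
$\alpha(x)$ in $\fleq$ and $R$ that holds at a state of a modal L-frame iff the
pair is valid at that state.
\end{theorem}
\begin{proof}
Let $N$ bound the exponents of the boxed atoms from which $\phi$ is built. For a
family of states $\bar w=(w_{ik})$, with $1\le i\le n$ and $0\le k\le N$, put
\[
D_i(\bar w)=\up\{v_0\fmeet\dots\fmeet v_N\mid
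w_{ik}R^kv_k\text{ for all }k\le N\},
\]
where $R^0$ is equality. Each set $R^k[w]$ is nonempty by seriality and closed
under $\fmeet$ by (F4). So $D_i(\bar w)$ is the filter generated by
$\bigcup_kR^k[w_{ik}]$, and for every valuation $\bar U$,
\begin{equation}\label{eq:adj}
\bar D(\bar w)\subseteq\bar U\qiff w_{ik}\in\Box^kU_i\ \text{ for all }i,k.
\end{equation}

Fix $\bar U$, and let $\mathcal D$ be the set of valuations $\bar D(\bar w)$
contained in $\bar U$. Recall that $\Box^k$ preserves filters. By
\eqref{eq:adj}, the families $\bar w$ concerned include the constant family $1$
and are closed under $\fmeet$. Applying \eqref{eq:adj} to the valuation
$\bar D(\bar w\fmeet\bar w')$ shows that it contains both $\bar D(\bar w)$ and
$\bar D(\bar w')$. Hence $\mathcal D$ is directed. We claim that
\begin{equation}\label{eq:cont}
\phi(\bar U)=\bigcup\{\phi(\bar D)\mid\bar D\in\mathcal D\}.
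\end{equation}
This is clear for $\top$ and $\bot$. It holds for boxed atoms: if
$x\in\Box^kU_i$, take $w_{ik}=x$ and all other entries equal to $1$. It is
preserved by $\wedge$, $\vee$ and $\Diamond$, since these operations commute
with directed unions.

By \eqref{eq:cont} and the monotonicity of $\psi$, if $\bar U$ refutes the pair
at $x$ then so does some $\bar D(\bar w)$. So the pair is valid at $x$ iff
\[
\forall\bar w\,\bigl(x\in\phi(\bar D(\bar w))\to x\in\psi(\bar D(\bar w))\bigr).
\]
This is the required formula, because the definitions of $D_i(\bar w)$ and of
the six operations are first-order in $\fleq$ and $R$.
\end{proof}

\begin{corollary}
Over the modal L-frames in which every state has a least successor, every
consequence pair has a local first-order correspondent. Hence every weak
positive modal logic is sound and complete with respect to an elementary class
of modal L-frames.
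\end{corollary}
\begin{proof}
If $s(x)$ is the least successor of $x$, then $x\in\Box U$ iff $s(x)\in U$, for
every filter $U$. So $\Box$ also commutes with directed unions of filters, and
the preceding proof works for every $\phi$, with $N=0$. The frames with least
successors that validate $\Gamma$ therefore form an elementary class. By
Lemma~\ref{lem:succ}(2), it contains the frames $X_A$ used in the proof of
Theorem~\ref{thm:compl}.
\end{proof}

\begin{example}
For $p\cp\Diamond p$ we take $N=0$, so $D(w)=\up w$. The correspondent is
$\forall w\,(w\fleq x\to\exists y\,(xRy\wedge w\fleq y))$, which simplifies to
$\exists y\,(xRy\wedge x\fleq y)$. Dunn's other axiom,
$\Box(p\vee q)\cp\Box p\vee\Diamond q$, is not Sahlqvist. On frames with least
successors it corresponds to
\[
\forall u\,\forall v\,\bigl(u\fmeet v\fleq s(x)\to
\exists y\,\exists z\,\exists t\,
(y\fmeet z\fleq x\wedge u\fleq s(y)\wedge zRt\wedge v\fleq t)\bigr).
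\]
\end{example}

%======================================================================
\section{Conclusion}

On the frame of all filters, the truth of a formula under any valuation can be
read off from the function that the formula defines on the lattice. For this
reason weak positive modal logic needs no persistence argument beyond its truth
lemma. We close with two questions.

\begin{description}
\item[Other connectives.] The proof of Lemma~\ref{lem:truth} applies unchanged
to any monotone connective whose interpretation obeys the clause of
Lemma~\ref{lem:step}. It does not cover order-reversing connectives, such as the
orthocomplement. Is there a useful substitute for these?
\item[Correspondence on all frames.] Least successors remove the Sahlqvist
restriction. Which non-Sahlqvist pairs have first-order correspondents over all
modal L-frames?
\end{description}

%======================================================================
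\end{document}
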